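\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,top=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{\partial\Omega}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\Ha}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{d_{\Omega}}
\newcommand{\capp}{\operatorname{cap}_p}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Boundary limits of quotients and minimal thinness]
{Boundary limits of quotients of $p$-harmonic functions and minimal thinness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
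We consider uniform domains with uniformly $p$-fat complement in metric spaces. We show that outside
one $\sigma$-porous subset of the boundary, the quotient of any two positive $p$-harmonic functions
vanishing on the boundary has an unrestricted limit. We also prove a Fatou--Na\"im theorem, and
characterize minimal thinness at almost every boundary point by a Whitney sum of variational capacities.
The results hold for all $1<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $u$ and $v$ be positive harmonic functions in a domain $\Om\subset\R^n$ which vanish on a portion of
$\bd$. When the boundary is rough, the boundary value of $u/v$ is the substitute for a normal derivative.
Jerison and Kenig \cite{JK} proved that in an NTA domain this quotient is bounded, which is the
\emph{boundary Harnack principle}, and that it extends H\"older continuously to the boundary.
Aikawa \cite{A2} extended both facts to uniform domains. Two further results belong to the same theory.
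By the work of Na\"im \cite{N}, the quotient of an arbitrary positive harmonic function and the Green
function has boundary limits in a weaker sense. The sets which are negligible for such limits are called
\emph{minimally thin}, and Aikawa \cite{A1} used the quasiadditivity of capacity to describe them by a sum
over Whitney cubes; see also \cite{AE}.

Lehrb\"ack and Shanmugalingam \cite{LS} carried quasiadditivity over to the variational $p$-capacity in
metric spaces and tied it to Hardy's inequality. The boundary theory which it serves has been harder to
transfer. For $p\ne2$ Fatou's theorem is false even in a half-plane, by the examples of Wolff \cite{W} and
Lewis \cite{L}. Lewis and Nystr\"om \cite{LN1,LN2} obtained the H\"older continuity of quotients of
$p$-harmonic functions in Lipschitz domains and in sufficiently flat Reifenberg domains, where the gradient
does not degenerate near the boundary. In uniform domains the Carleson estimate is due to Aikawa and
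Shanmugalingam \cite{AS}, and Hara \cite{H} has very recently proved the boundary Harnack principle in the
Euclidean case. For $p=2$ continuity of the quotient follows by applying this principle to the differences
$u-kv$. That step is not available for $p\neq2$: in dimensions $n\ge3$ it is not even known whether a
nonnegative difference of $p$-harmonic functions obeys the strong minimum principle.

The purpose of this paper is to prove nonlinear counterparts of the three classical results on boundary limits.
We work in uniform domains with uniformly $p$-fat complement, in doubling metric spaces with a Poincar\'e
inequality. This includes NTA domains in $\R^n$, also for variational equations with measurable coefficients.
Our main result, Theorem~\ref{thm:main}, says that there is a $\sigma$-porous set $N\subset\bd$,
\emph{independent of $u$ and $v$}, outside which $u/v$ has a positive and finite unrestricted limit.
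The power $p-1$ of the limit is the density of the $p$-harmonic measure of $u$ with respect to that of $v$.
The set $N$ is meagre and is null for every doubling measure on $\bd$, in particular for $p$-harmonic measure,
and for surface measure when $\bd$ is Ahlfors regular. Theorem~\ref{thm:fatou} shows that, in spite of Wolff's
examples, every positive $p$-harmonic function has nontangential limits almost everywhere once it is divided
by a Green type function. Theorem~\ref{thm:thin} characterizes minimal thinness at almost every point by a
Whitney sum of capacities. To our knowledge these results are new for the $p$-Laplacian in $\R^n$, $n\ge3$, $p\ne2$.
We do not decide when $N$ is empty. We do show that the H\"older form of the Jerison--Kenig theorem is false
in our setting for every $p>2$.

The paper is organized as follows. Section~\ref{sect:prelim} collects the background.
Section~\ref{sect:est} contains the two estimates which replace linearity. The first, a consequence of Hardy's
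inequality, transfers a bound for $u/v$ from the interior to the boundary with an arbitrarily small loss.
The second is a Carleson measure estimate for the gradient of $u/v$. They are combined in
Section~\ref{sect:limits} to prove the limit theorems. Minimal thinness is studied in Section~\ref{sect:thin},
and the counterexample is given in Section~\ref{sect:ex}.

The letters $c$ and $C$ stand for positive constants which may change from line to line. Unless otherwise
indicated they depend only on $p$, on the space and on $\Om$. We write $F\approx G$ if $cF\le G\le CF$.

\section{Preliminaries}\label{sect:prelim}

\subsection{The space and the equation}

Throughout, $1<p<\infty$ and $X=(X,d,\mu)$ is a complete metric space with a doubling measure supporting a
$(1,p)$-Poincar\'e inequality. We assume that $X$ is geodesic, which can always be achieved by a bi-Lipschitz
change of the metric. We refer to \cite{BB} for the Newtonian spaces $N^{1,p}$ and $N^{1,p}_0$, the Sobolev
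inequality and the variational capacity $\capp$.

We fix a Cheeger gradient $D$, see \cite{C}. It is linear, obeys the product and chain rules, and takes values
in Euclidean spaces whose inner product depends measurably on the point, with $|Du|$ comparable to the minimal
$p$-weak upper gradient. Write $\A(a)=|a|^{p-2}a$. A function $u\in N^{1,p}_{\rm loc}(U)$ is a
\emph{subsolution} in $U$ if
\[
 \int\A(Du)\cdot D\varphi\,d\mu\le0
\]
for all Lipschitz $\varphi\ge0$ with compact support in $U$. It is \emph{$p$-harmonic} if it is continuous and
$\pm u$ are subsolutions. Thus we always mean Cheeger $p$-harmonic functions. In $\R^n$ one may take
$|Du|^2=\langle A(x)\nabla u,\nabla u\rangle$ for any measurable, symmetric and uniformly elliptic matrix $A$.

The quantity $M(a,b)=(\A(a)-\A(b))\cdot(a-b)$ is at least $c(|a|+|b|)^{p-2}|a-b|^2$. By H\"older's inequality,
for any measure and with $\theta=\min\{1,p/2\}$,
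\begin{equation}\label{eq:mono}
 \int|a-b|^p\le C\Big(\int M(a,b)\Big)^\theta\Big(\int(|a|+|b|)^p\Big)^{1-\theta}.
\end{equation}

We use the comparison principle and the following standard estimates; see \cite{KS,BMS,BB}. A nonnegative
subsolution in $2B$ satisfies, for Lipschitz $\eta\ge0$ supported in $2B$,
\begin{equation}\label{eq:cacc}
 \int|D(\eta u)|^p\,d\mu\le C\int u^p|D\eta|^p\,d\mu,\qquad
 \operatorname*{ess\,sup}_B u^p\le \frac C{\mu(B)}\int_{2B}u^p\,d\mu .
\end{equation}
If $v$ is positive and $p$-harmonic in $U$, then
\begin{equation}\label{eq:log}
 \int|\varphi|^p|D\log v|^p\,d\mu\le C\int|D\varphi|^p\,d\mu,\qquad \varphi\in N^{1,p}_0(U).
\end{equation}
If moreover $B(x,4\rho)\subset U$, then for some fixed $\alpha\in(0,1]$
\begin{equation}\label{eq:holder}
 |\log v(y)-\log v(x)|\le C\big(d(x,y)/\rho\big)^\alpha,\qquad y\in B(x,\rho).
\end{equation}

A subsolution $u$ in $U$ has a \emph{Riesz measure} $\omega_u$, defined by
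$\int\varphi\,d\omega_u=-\int\A(Du)\cdot D\varphi\,d\mu$ for Lipschitz $\varphi$ with compact support.
If $V\Subset U$ is open, $\psi\in N^{1,p}_0(V)$ and $0\le\psi\le\varphi$ for a Lipschitz function $\varphi$,
then approximation gives
\begin{equation}\label{eq:riesz}
 0\le-\int\A(Du)\cdot D\psi\,d\mu\le\int_V\varphi\,d\omega_u .
\end{equation}

\subsection{The domain}

We assume that $\Om\subset X$ is a bounded \emph{uniform} domain: any $x,y\in\Om$ are joined by a curve of
length at most $Cd(x,y)$ on which $\dom=\dist(\cdot,X\setminus\Om)$ is at least $c$ times the length to the
nearer endpoint. We also assume that $X\setminus\Om$ is nonempty and \emph{uniformly $p$-fat}, that is,
$\capp(B\setminus\Om,2B)\ge c\capp(B,2B)$ for balls centered in $X\setminus\Om$. By \cite{BMS} this has two
consequences. The first is Hardy's inequality
\begin{equation}\label{eq:hardy}
 \int_\Om|\varphi|^p\dom^{-p}\,d\mu\le C\int_\Om|D\varphi|^p\,d\mu,\qquad\varphi\in N^{1,p}_0(\Om).
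\end{equation}
The second is that if $\xi\in\bd$, and $u\ge0$ is $p$-harmonic in $\Om\cap B(\xi,r)$ and vanishes continuously
on $\bd\cap B(\xi,r)$, then
\begin{equation}\label{eq:decay}
 \sup_{\Om\cap B(\xi,\rho)}u\le C(\rho/r)^\alpha\sup_{\Om\cap B(\xi,r)}u,\qquad 0<\rho<r.
\end{equation}

Fix a closed ball $K\subset\Om$. Balls centered on $\bd$ are always taken so small that they, and the fixed
enlargements which occur below, stay away from $K$.

Uniformity provides a constant $L\ge16$ with the following properties. For $\xi\in\bd$ and $r>0$ there is a
point $\xi_r\in\Om\cap B(\xi,r)$ with $\dom(\xi_r)\ge r/L$. If $x,y\in\Om\cap B(\xi,8r)$ and
$m=\min\{\dom(x),\dom(y)\}$, then there is a \emph{chain} of at most $C\log(2+r/m)$ balls
$B_i=B(z_i,\dom(z_i)/16)$, the first centered at $x$ and the last at $y$, such that consecutive balls meet,
$16B_i\subset B(\xi,Lr)$, and $\dom\ge m/L$ on $8B_i$.

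Let $\Ha(\xi,r)$ be the class of positive $p$-harmonic functions in $\Om\cap B(\xi,Lr)$. Let $\Ha_0(\xi,r)$
consist of those which vanish continuously on $\bd\cap B(\xi,Lr)$. Extended by zero, the latter are subsolutions
in $B(\xi,Lr)$, with Riesz measure carried by $\bd$. Chains and \eqref{eq:holder} give $\lambda>0$ such that
\begin{equation}\label{eq:harnack}
 c\big(\dom(x)/r\big)^\lambda\le\frac{v(x)}{v(\xi_r)}\le C\big(r/\dom(x)\big)^{\lambda},
 \qquad v\in\Ha(\xi,r),\quad x\in\Om\cap B(\xi,8r).
\end{equation}
The next estimates are well known; the arguments go back to \cite{CFMS} and \cite{EL}, see also \cite{AS}.

\begin{lemma}\label{lemma:carleson}
If $u\in\Ha_0(\xi,r)$, then $u\le Cu(\xi_r)$ in $B(\xi,4r)$, and
\[
 \omega_u(B(\xi,r))\approx\mu(B(\xi,r))\,r^{-p}\,u(\xi_r)^{p-1}.
\]
\end{lemma}

\begin{proof}
Multiplying $d$, $\mu$ and $u$ by constants, we assume that $r=\mu(B(\xi,r))=u(\xi_r)=1$.
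Let $s=8-d(\cdot,\xi)$ and let $x$ maximize $s^\lambda u$ on $\overline B(\xi,8)$. Then $u\le2^\lambda u(x)$ on
$B(x,s(x)/2)$. If $\dom(x)<\tau s(x)$ with $\tau<1/4$, then \eqref{eq:decay} at a nearest boundary point gives
$u(x)\le C\tau^\alpha u(x)$. Hence $\dom(x)\ge cs(x)$, and $s(x)^\lambda u(x)\le C$ by \eqref{eq:harnack}.
This proves the first claim, and with \eqref{eq:cacc} also the upper bound for $\omega_u$.

Let $h$ be $p$-harmonic in $B=B(\xi,1)$ with $h-u\in N^{1,p}_0(B)$. Then $u\le h\le C$ and
$h(\xi_{1/4})\ge c$. By \eqref{eq:holder} and \eqref{eq:decay}, $h-u\ge c$ on $B(\xi,c)$, so the Sobolev
inequality gives $\int_B|D(h-u)|^p\,d\mu\ge c$. The energies of $u$ and $h$ in $B$ are at most $C$. Thus, by
\eqref{eq:mono} and \eqref{eq:riesz},
\[
 c\le\int_BM(Dh,Du)\,d\mu=-\int_B\A(Du)\cdot D(h-u)\,d\mu\le C\omega_u(B).\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:measures}
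Let $0\le u\le v$ be subsolutions in an open set $U$ which vanish on $U\setminus\Om$, and let $v$ be
$p$-harmonic in $U\cap\Om$. Then $\omega_u\le\omega_v$ on $U\cap\bd$.
\end{lemma}

\begin{proof}
Let $\varphi\ge0$ be Lipschitz with compact support in $U$, and put $T=\min\{1,(v-u)/t\}$. Since
$\varphi T\in N^{1,p}_0(U\cap\Om)$, \eqref{eq:riesz} gives
\[
 \int\big(\A(Dv)-\A(Du)\big)\cdot D(\varphi T)\,d\mu\le\int_\Om\varphi\,d\omega_u .
\]
The term containing $DT$ is nonnegative and can be dropped. Let $t\to0$ and use that $Du=Dv$ a.e.\ on
$\{u=v\}$. We obtain $\int\varphi\,d\omega_u-\int\varphi\,d\omega_v\le\int_\Om\varphi\,d\omega_u$, which is the claim.
\end{proof}

\subsection{Potentials and $p$-harmonic measure}

Let $F\subset\Om\setminus K$ be relatively closed in $\Om$. The \emph{$p$-potential} $g_F$ minimizes
$\int|Du|^p\,d\mu$ among the functions $u\in N^{1,p}(X)$ with $u=1$ on $K$ and $u=0$ outside $\Om\setminus F$.
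It is $p$-harmonic in $\Om\setminus(F\cup K)$, it is a subsolution in $X\setminus K$, and it decreases when $F$
increases. Denote its Riesz measure in $X\setminus K$ by $\nu_F$. If $\varphi$ is Lipschitz with compact support
in $\Om\setminus F$ and $\varphi=1$ near $K$, then testing the equation with $\varphi-g_F$ shows that
\begin{equation}\label{eq:mass}
 \nu_F(X\setminus K)=\int\A(Dg_F)\cdot D\varphi\,d\mu=\int|Dg_F|^p\,d\mu .
\end{equation}

The positive function $g=g_\emptyset$ plays the role of the Green function, and we call
$\omega=\nu_\emptyset$ the \emph{$p$-harmonic measure} of $\Om$. By Lemma~\ref{lemma:carleson} and
\eqref{eq:harnack}, $\omega$ is a doubling measure on $\bd$.

\section{Two estimates for quotients}\label{sect:est}

For $0<\delta\le1/L$ we write
\begin{align*}
 \Om_\delta(\xi,r)&=\{x\in\Om\cap B(\xi,2r):\dom(x)\ge\delta r\},\\
 \Om^*_\delta(\xi,r)&=\{x\in\Om\cap B(\xi,Lr):\dom(x)\ge\delta r/L\}.
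\end{align*}
The first set contains $\xi_r$, and the second contains the chains between points of the first.

\subsection{From the interior to the boundary}

The point of the following proposition is that the loss $1+\eps$ is arbitrarily small. The proof is a De Giorgi
iteration in which Hardy's inequality takes the place of the Sobolev inequality.

\begin{proposition}\label{prop:transfer}
For each $0<\eps<1$ there is $\delta=\delta(\eps)>0$ with the following property. If $u\in\Ha_0(\xi,r)$,
$v\in\Ha(\xi,r)$ and $u\le v$ in $\Om_\delta(\xi,r)$, then
\[
 u\le(1+\eps)v\quad\text{in }\Om\cap B(\xi,r).
\]
\end{proposition}

\begin{proof}
Normalize so that $r=\mu(B(\xi,r))=u(\xi_r)=1$. For $j\ge0$ let
\[
 k_j=1+\eps(1-2^{-j}),\qquad \eps_j=k_{j+1}-k_j=2^{-j-1}\eps,\qquad B_j=B(\xi,1+2^{-j}),
\]
and
\[
 w_j=(u-k_jv)_+,\qquad Y_j=\int_{\Om\cap B_j}w_j^p\,\dom^{-p}\,d\mu .
\]
Since $w_0\le u$, we have $Y_0\le C$ by \eqref{eq:hardy}, \eqref{eq:cacc} and Lemma~\ref{lemma:carleson}.
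Below, $\gamma$ denotes exponents which, like $C$, may change but are independent of $j$, $\eps$ and $\delta$.

Fix $j$. Let $B'=B(\xi,1+3\cdot2^{-j-2})$, so that $B_{j+1}\subset B'\subset B_j$, and put
\[
 S=\{x\in\Om\cap B':w_{j+1}(x)>0\},\qquad h=\sup_S\dom .
\]
If $S$ is empty, then $Y_{j+1}=0$ and there is nothing to estimate. For $x\in S$ let $B_x=B(x,t\dom(x))$, where
$t=(c_1\eps_j)^{1/\alpha}$. We have $k_jv(x)\le(1-\eps_j/2)u(x)$. If the constant $c_1$ is small, it follows
that $B_x\subset B_j$ and, by \eqref{eq:holder},
\begin{equation}\label{eq:small ball}
 u+v\le Cu(x)\quad\text{and}\quad w_j\ge c\,\eps_ju(x)\qquad\text{on }10B_x.
\end{equation}
By \eqref{eq:cacc} and \eqref{eq:small ball},
\[
 \int_{5B_x}(|Du|+|Dv|)^p\,d\mu\le C\mu(B_x)\Big(\frac{u(x)}{t\dom(x)}\Big)^p
 \le C\eps_j^{-\gamma}\int_{B_x}w_j^p\,\dom^{-p}\,d\mu .
\]
The $5r$-covering theorem therefore gives
\begin{equation}\label{eq:energy on S}
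 \int_S(|Du|+|Dv|)^p\,d\mu\le C\eps_j^{-\gamma}Y_j .
\end{equation}
By doubling, $\mu(B_x)\ge c(t\dom(x))^Q$ for some $Q>0$. Together with \eqref{eq:small ball} and
\eqref{eq:harnack} this yields $Y_j\ge c\,\eps_j^\gamma\dom(x)^\Lambda$, where $\Lambda=\lambda p+Q$.
Since $S$ does not meet $\Om_\delta(\xi,1)$, we conclude that
\begin{equation}\label{eq:height}
 h\le\min\big\{\delta,\ (C\eps_j^{-\gamma}Y_j)^{1/\Lambda}\big\}.
\end{equation}

Let $0\le\eta\le1$ be a $C2^j$-Lipschitz function supported in $B'$ with $\eta=1$ on $B_{j+1}$, and write
$w=w_{j+1}$. By \eqref{eq:energy on S} and $w\le u$, we have $\eta w\in N^{1,p}_0(\Om)$. Test the equations of
$u$ and $k_{j+1}v$ with $\eta^pw$ and subtract. As $\int_Sw^p\,d\mu\le h^pY_j$, H\"older's inequality and
\eqref{eq:energy on S} give
\[
 \int_S\eta^pM(Du,k_{j+1}Dv)\,d\mu\le C2^j\int_S(|Du|+|Dv|)^{p-1}w\,d\mu\le C\eps_j^{-\gamma}hY_j .
\]
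Now \eqref{eq:mono} and \eqref{eq:energy on S} show that
$\int\eta^p|Dw|^p\,d\mu\le C\eps_j^{-\gamma}h^\theta Y_j$. Also $\int w^p|D\eta|^p\,d\mu\le C2^{jp}h^pY_j$.
Hardy's inequality for $\eta w$ thus gives
\[
 Y_{j+1}\le C\eps_j^{-\gamma}h^\theta Y_j .
\]
Inserting the two bounds in \eqref{eq:height}, we obtain
\[
 Y_1\le C(\eps)\delta^\theta\qquad\text{and}\qquad Y_{j+1}\le C(\eps)2^{\gamma j}Y_j^{1+\theta/\Lambda}.
\]
If $\delta$ is small in terms of $\eps$, these force $Y_j\to0$. The claim follows.
\end{proof}

Taking $\eps=1/2$ and using \eqref{eq:harnack}, we recover in our setting the boundary Harnack principle,
which for the Euclidean $p$-Laplacian is Hara's theorem \cite{H}.

\begin{coro}\label{coro:bhp}
If $u\in\Ha_0(\xi,r)$ and $v\in\Ha(\xi,r)$, then $u/v\le Cu(\xi_r)/v(\xi_r)$ in $\Om\cap B(\xi,r)$.
\end{coro}

\subsection{A Carleson measure estimate}

For positive $p$-harmonic functions $u$ and $v$ we write $\zeta=u/v$. Since $vD\zeta=Du-\zeta Dv$, the function
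\[
 J=\big(\A(Du)-\zeta^{p-1}\A(Dv)\big)\cdot D\zeta=v^{-1}M(Du,\zeta Dv)
\]
is nonnegative. We estimate its integral by a variant of the Picone type argument of D\'iaz and Sa\'a \cite{DS}.
Their test functions are homogeneous of degree one in $(u,v)$. Ours are homogeneous of degree zero, and
as a result every dyadic layer along the boundary enters the estimate with the same weight.

\begin{proposition}\label{prop:carleson}
If $u\in\Ha_0(\xi,r)$ and $v\in\Ha(\xi,r)$, then
\[
 \int_{\Om\cap B(\xi,r/2)}J\,d\mu\le C\,\zeta(\xi_r)\,\omega_u(B(\xi,r)).
\]
\end{proposition}

\begin{proof}
Normalize so that $r=\mu(B(\xi,r))=u(\xi_r)=v(\xi_r)=1$. By Lemma~\ref{lemma:carleson} we have to bound the
integral by $C$. By Corollary~\ref{coro:bhp}, $\zeta\le C$ in $\Om\cap B(\xi,1)$. Put $H=|Du|+u|D\log v|$.

Let $\psi\in N^{1,p}(X)$ be bounded, nonnegative and compactly supported in $\Om\cap B(\xi,1)$. Test the equation
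of $u$ with $\psi\zeta$ and that of $v$ with $\psi\zeta^p/p$. Subtracting, we get
\begin{equation}\label{eq:identity}
 \int\psi J\,d\mu=-\int\Big(\zeta\A(Du)-\frac{\zeta^p}p\A(Dv)\Big)\cdot D\psi\,d\mu
 \le C\int H^{p-1}|D\psi|\,d\mu .
\end{equation}
Choose $\psi=\eta^p\min\{1,(u/t-1)_+\}$, where $0<t<1$ and $0\le\eta\le1$ is a $C$-Lipschitz function with
compact support in $B(\xi,1)$ and $\eta=1$ on $B(\xi,1/2)$. The last integral in \eqref{eq:identity} is then at most
\begin{equation}\label{eq:two terms}
 C\Big(\int_\Om\eta^pH^p\,d\mu\Big)^{1-1/p}+\frac1t\int_{\Om\cap\{u<2t\}}\eta^pH^p\,d\mu .
\end{equation}
The first term is bounded by $C$, by \eqref{eq:log} with $\varphi=\eta u$, \eqref{eq:cacc} and
Lemma~\ref{lemma:carleson}. For the second, we test the equation of $u$ with $\eta^p\min\{u,2t\}$ and find
\[
 \int_{\{u<2t\}}\eta^p|Du|^p\,d\mu\le2pt\int\eta^{p-1}|Du|^{p-1}|D\eta|\,d\mu\le Ct.
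\]
Then \eqref{eq:log} with $\varphi=\eta\min\{u,2t\}$ shows that the second term in \eqref{eq:two terms} is at most
$C(t+t^p)/t\le C$. Let $t\to0$ and use monotone convergence.
\end{proof}

Smallness of $J$ means that the quotient is almost constant away from the boundary.

\begin{lemma}\label{lemma:flat}
For $\eps>0$ and $0<\delta\le1/L$ there is $\sigma=\sigma(\eps,\delta)>0$ such that if $u\in\Ha_0(\xi,r)$,
$v\in\Ha(\xi,r)$ and
\[
 \int_{\Om^*_\delta(\xi,r)}J\,d\mu\le\sigma\,\zeta(\xi_r)\,\omega_u(B(\xi,r)),
\]
then $\osc_{\Om_\delta(\xi,r)}\log\zeta\le\eps$.
\end{lemma}

\begin{proof}
Normalize as in the previous proof, and allow constants to depend on $\delta$. Each point of
$\Om_\delta(\xi,1)$ is joined to $\xi_1$ by a chain of at most $C$ balls $B_i$ with
$8B_i\subset\Om_\delta^*(\xi,1)$. We have $u\approx v\approx1$ on $4B_i$, so the energies of $u$ and $v$ in
$2B_i$ are at most $C$. By \eqref{eq:mono}, $\int_{2B_i}|D\zeta|^p\,d\mu\le C\sigma^\theta$. By the Poincar\'e
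inequality, which in a geodesic space needs no dilation, the mean oscillation of $\zeta$ on $2B_i$ is at most
$C\sigma^{\theta/p}$. Since $\zeta$ is uniformly H\"older continuous by \eqref{eq:holder}, its oscillation on
$B_i$ tends to zero with $\sigma$, uniformly in $u$ and $v$. Now sum along the chain.
\end{proof}

\section{Boundary limits of quotients}\label{sect:limits}

\subsection{The main theorem}

A set $P\subset\bd$ is \emph{porous} if there are $c_0,r_0>0$ such that each ball $B(\xi,r)$ with $\xi\in\bd$
and $r<r_0$ contains a ball $B(z,c_0r)$ with $z\in\bd$ which misses $P$. A countable union of porous sets is
\emph{$\sigma$-porous}. The closure of a porous set is porous. Hence it is nowhere dense in $\bd$, and by
Lebesgue's density theorem it is null for every doubling measure on $\bd$.

We first find, in any boundary ball, a ball of comparable size on which all quotients are almost constant
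simultaneously.

\begin{proposition}\label{prop:porous}
For each $0<\eps<1$ there is $c(\eps)>0$ with the following property. For $\xi\in\bd$ and $r>0$ there are
$z\in\bd$ and $\rho\ge c(\eps)r$ such that $d(z,\xi)+\rho\le r$ and
\[
 \osc_{\Om\cap B(z,\rho)}\log\frac uv\le14\eps\qquad\text{for all }u,v\in\Ha_0(\xi,r).
\]
\end{proposition}

\begin{proof}
Let $\delta=\delta(\eps)$ be given by Proposition~\ref{prop:transfer}. Note that $d(z,\xi)+\rho\le r$ implies
$\Ha_0(\xi,r)\subset\Ha_0(z,\rho)$.

We begin with one pair $u,v$, normalized by $\zeta(\xi_r)=1$. Corollary~\ref{coro:bhp}, used in both directions,
gives $\zeta\approx1$ in $\Om\cap B(\xi,r)$. Let $\rho_i=(\delta/4L^2)^ir$ for $i=1,\dots,m$, and let $Z_i$ be a
maximal $\rho_i$-separated subset of $\bd\cap B(\xi,r/4)$. The sets $\Om_\delta^*(z,\rho_i)$, $z\in Z_i$, lie in
$B(\xi,r/2)$. They have bounded overlap for fixed $i$, and are disjoint for different $i$. Hence
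Proposition~\ref{prop:carleson} gives
\[
 \sum_{i=1}^m\sum_{z\in Z_i}\int_{\Om^*_\delta(z,\rho_i)}J\,d\mu\le C\omega_u(B(\xi,r)).
\]
On the other hand, by Lemma~\ref{lemma:carleson} and \eqref{eq:harnack},
\[
 \sum_{i=1}^m\sum_{z\in Z_i}\omega_u(B(z,\rho_i))\ge m\,\omega_u(B(\xi,r/4))\ge cm\,\omega_u(B(\xi,r)).
\]
So there are $\rho=\rho_i$ and $z\in Z_i$ with
\[
 \int_{\Om^*_\delta(z,\rho)}J\,d\mu\le\frac Cm\,\zeta(z_\rho)\,\omega_u(B(z,\rho)).
\]
Fix $m=m(\eps)$ so large that Lemma~\ref{lemma:flat} applies. Then $\log\zeta$ oscillates by at most $\eps$ on
$\Om_\delta(z,\rho)$. Proposition~\ref{prop:transfer}, applied in both directions to suitable multiples of $u$
and $v$, yields
\begin{equation}\label{eq:one pair}
 \osc_{\Om\cap B(z,\rho)}\log\frac uv\le3\eps .
\end{equation}

It remains to remove the dependence of the ball on the pair. Consider the functions $u\in\Ha_0(\xi,r)$ with
$u(\xi_r)=1$. By \eqref{eq:harnack} and \eqref{eq:holder} their logarithms are uniformly bounded and equicontinuous
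on $\Om_\delta(\xi,r)$, in a scale invariant way. Since $X$ is doubling, there are functions $v_1,\dots,v_k$ among
them, with $k\le C(\eps)$, such that each $u$ satisfies $|\log(u/v_i)|\le\eps$ on $\Om_\delta(\xi,r)$ for some $i$.
By Proposition~\ref{prop:transfer},
\begin{equation}\label{eq:net}
 |\log(u/v_i)|\le2\eps\quad\text{in }\Om\cap B(\xi,r).
\end{equation}
Apply the first part of the proof to the pairs $(v_2,v_1),\dots,(v_k,v_1)$ in turn, each time inside the ball
found at the previous step. The last ball has radius at least $c(\eps)r$, and \eqref{eq:one pair} holds on it for
all these pairs. Together with \eqref{eq:net} this gives the bound $4\eps+3\eps+3\eps+4\eps$ for an arbitrary pair.
\end{proof}

We now obtain our main result.

\begin{thm}\label{thm:main}
Let $1<p<\infty$, and let $\Om$ be a bounded uniform domain with uniformly $p$-fat complement. There is a
$\sigma$-porous set $N\subset\bd$ with the following property. Suppose that $U$ is open, and that $u$ and $v$ are
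positive $p$-harmonic functions in $U\cap\Om$ which vanish continuously on $U\cap\bd$. Then at every
$\xi\in(U\cap\bd)\setminus N$ the unrestricted limit
\[
 \ell(\xi)=\lim_{\Om\ni x\to\xi}\frac{u(x)}{v(x)}
\]
exists in $(0,\infty)$, and
\[
 \lim_{r\to0}\frac{\omega_u(B(\xi,r))}{\omega_v(B(\xi,r))}=\ell(\xi)^{p-1}.
\]
Moreover, $\omega_v(N\cap U)=0$ and $d\omega_u=\ell^{\,p-1}\,d\omega_v$.
\end{thm}

\begin{proof}
Let $N_{\eps,R}$ be the set of those $\xi\in\bd$ for which some $u,v\in\Ha_0(\xi,R)$ satisfy
\[
 \lim_{r\to0}\ \osc_{\Om\cap B(\xi,r)}\log(u/v)>14\eps .
\]
If $\xi'\in\bd$, $r<R/2$ and $\xi\in B(\xi',r)$, then $\Ha_0(\xi,R)\subset\Ha_0(\xi',r)$. Hence the ball which
Proposition~\ref{prop:porous} gives inside $B(\xi',r)$ misses $N_{\eps,R}$, and so $N_{\eps,R}$ is porous. Let $N$
be the union of these sets over small rational $\eps,R>0$. At a point outside $N$ the oscillation of $\log(u/v)$
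tends to zero, so $\ell(\xi)$ exists.

If $k_1<\ell(\xi)<k_2$ with $k_1>0$, then $k_1v\le u\le k_2v$ near $\xi$. By Lemma~\ref{lemma:measures},
$k_1^{p-1}\omega_v\le\omega_u\le k_2^{p-1}\omega_v$ near $\xi$, which gives the second limit. Finally,
Corollary~\ref{coro:bhp} and Lemma~\ref{lemma:measures} show that $\omega_u$ and $\omega_v$ are locally
comparable to the doubling measure $\omega$. The last two assertions follow from this and Lebesgue's
differentiation theorem.
\end{proof}

\subsection{A Fatou--Na\"im theorem}

The estimates of Section~\ref{sect:est} do not require $v$ to vanish anywhere on the boundary. They therefore
apply to arbitrary positive $p$-harmonic functions. We say that $x\to\xi$ \emph{nontangentially} if
$d(x,\xi)/\dom(x)$ stays bounded.

\begin{thm}\label{thm:fatou}
Let $\Om$ be as in Theorem~\ref{thm:main}, let $U$ be open, and let $v$ be positive and $p$-harmonic in
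$U\cap\Om$. Then at $\omega$-almost every $\xi\in U\cap\bd$ the quotient $v/g$ has a nontangential limit, equal to
\[
 \liminf_{\Om\ni x\to\xi}\frac{v(x)}{g(x)}\in(0,\infty].
\]
\end{thm}

\begin{proof}
Form $\zeta$ and $J$ with $u=g$. By Proposition~\ref{prop:carleson} we may assume, after localizing, that $J$ is
integrable in $U\cap\Om$. We claim that
\begin{equation}\label{eq:vanishing}
 \lim_{r\to0}\frac1{\omega(B(\xi,r))}\int_{\Om\cap B(\xi,r)}J\,d\mu=0
\end{equation}
for $\omega$-a.e.\ $\xi\in U\cap\bd$. Indeed, by the $5r$-covering theorem and the doubling of $\omega$, the set
where the upper limit exceeds $t$ has outer measure at most $Ct^{-1}\int_{U\cap\{0<\dom<s\}}J\,d\mu$ for every
$s>0$. This tends to zero with $s$.

Fix $\xi$ satisfying \eqref{eq:vanishing} and let $m=\limsup_{x\to\xi}\zeta(x)$. By Corollary~\ref{coro:bhp},
$m\le C\zeta(\xi_r)<\infty$ for all small $r$. We must show that $\zeta\to m$ nontangentially, and may assume that
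$m>0$. Let $0<\eps<1$ and $\delta\le\delta(\eps)$. Since $\zeta(\xi_r)\ge m/C$, it follows from
\eqref{eq:vanishing} and the doubling of $\omega$ that Lemma~\ref{lemma:flat} applies for all small $r$. With
Proposition~\ref{prop:transfer} we get
\[
 m\le\sup_{\Om\cap B(\xi,r)}\zeta\le(1+\eps)\sup_{\Om_\delta(\xi,r)}\zeta
 \le(1+\eps)e^\eps\inf_{\Om_\delta(\xi,r)}\zeta .
\]
As $\eps$ and $\delta$ can be taken arbitrarily small, the proof is complete.
\end{proof}

\section{Minimal thinness and Whitney sums of capacities}\label{sect:thin}

Let $E\subset\Om$ be relatively closed. We say that $E$ is \emph{minimally $p$-thin} at $\xi\in\bd$ if, for some
small $r>0$ and $F=E\cap\overline B(\xi,r)$,
\[
 \limsup_{\Om\ni x\to\xi}\frac{g_F(x)}{g(x)}>0 .
\]
Thus removing $E$ from the domain does not change the rate of decay at $\xi$. For $p=2$ this is one of the
classical descriptions of minimal thinness; see \cite[Chapter~9]{AG}.

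Let $\W$ be a Whitney cover of $\Om$, that is, a cover with bounded overlap by balls $B=B(x_B,\dom(x_B)/50)$.
By Hardy's inequality, $\capp(B,\Om)\approx\mu(B)\rad(B)^{-p}$; see \cite{LS}. Fix $\beta\ge6$, on which constants
may now depend, and let $B^*=\bd\cap B(x_B,\beta\dom(x_B))$. The balls with $\xi\in B^*$ form a cone with vertex
$\xi$. Only finitely many $B\in\W$ have radius above a given bound, so in the estimates we consider only small
balls. For these, Lemma~\ref{lemma:carleson} gives
\begin{equation}\label{eq:shadow}
 \omega(B^*)\approx g(x_B)^{p-1}\capp(B,\Om).
\end{equation}

The next two lemmas bound from above and from below the part of $\nu_F$ which is absorbed inside $\Om$.

\begin{lemma}\label{lemma:upper}
If $B\in\W$ and $G\subset B$ is a Borel set, then $\nu_F(G)\le Cg(x_B)^{p-1}\capp(G,\Om)$. If $z\in\bd$, then
$\nu_F(B(z,r))\le C\omega(B(z,r))$.
\end{lemma}

\begin{proof}
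Since $g_F\le g$, the second claim follows from \eqref{eq:cacc} and Lemma~\ref{lemma:carleson}. For the first,
let $m=\sup_{4B}g\approx g(x_B)$ and $f=2m-g_F$. If $\varphi\ge0$ is Lipschitz and supported in $2B$, then the
first inequality in \eqref{eq:riesz} and Young's inequality give
\[
 (2m)^{1-p}\int\varphi^p\,d\nu_F\le\int\A(Df)\cdot D(\varphi^pf^{1-p})\,d\mu\le\int|D\varphi|^p\,d\mu .
\]
We may assume that $G$ is compact. Take for $\varphi$ the product of a Lipschitz test function for $\capp(G,\Om)$
and a cutoff function between $B$ and $2B$, and use \eqref{eq:hardy}.
\end{proof}

\begin{lemma}\label{lemma:lower}
Suppose that $\limsup_{x\to\xi}g_F(x)/g(x)>\tau>0$. If $B\in\W$ and $\xi\in B^*$, then
\[
 g(x_B)^{p-1}\capp(F\cap B,\Om)\le C\nu_F(T_B),
\]
where $T_B=\{x\in\Om\cap CB:\dom(x)>\rad(B)/C\}$ and $C$ depends also on $\tau$.
\end{lemma}

\begin{proof}
Write $u=g_F$ and $r=\beta\dom(x_B)$. For $s>0$ let $h$ be $p$-harmonic in $\Om\cap B(\xi,Lr)$ with Sobolev
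boundary values $u+sg$. By comparison, $\max\{u,sg\}\le h\le(1+s)g$. Hence $h\in\Ha_0(\xi,r)$, and
Corollary~\ref{coro:bhp} gives
\[
 \tau g(\xi_r)\le Ch(\xi_r)\le C\Big(s+\sup_{B(\xi,2Lr)}u\Big).
\]
Letting $s\to0$, we find $y\in B(\xi,2Lr)$ with $u(y)\ge cg(x_B)$. Since $u\le g$, \eqref{eq:decay} and
Lemma~\ref{lemma:carleson} show that $\dom(y)\ge cr$. Join $y$ to $x_B$ by a chain of at most $C$ balls $B_i$.
If the constant in the definition of $T_B$ is large, then $T_B$ contains the balls $8B_i$.

Normalize so that $\rad(B)=\mu(B)=g(x_B)=1$. We shall choose a small constant $t>0$, and until then the constants
do not depend on $t$. Put $\kappa=t^{1-p}\nu_F(T_B)$. It suffices to prove that $\capp(F\cap B,\Om)\le C\kappa$,
and we may assume that $\kappa\le1$.

Using $\psi=\eta^p(u+t)^{1-p}$ in \eqref{eq:riesz}, with cutoff functions $\eta$, we get
$\int_{2B_i}|D\log(u+t)|^p\,d\mu\le C$. Since $u(y)\ge c$ and $u\le C$ on the chain, the second estimate in
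\eqref{eq:cacc} shows that $u\ge c$ on a subset of the first ball of measure at least $c$. The Poincar\'e
inequality along the chain now gives $\int_{2B}|\log(u+t)|\,d\mu\le C$. Hence, for $t<1/4$,
\begin{equation}\label{eq:start}
 \mu(2B\cap\{u<t\})\le C/\log(1/t).
\end{equation}

For $t/2\le k\le t$ and a cutoff function $\eta$ vanishing outside $2B$, the choice $\psi=\eta^p(k-u)_+$ in
\eqref{eq:riesz} yields
\begin{equation}\label{eq:level}
 t^{-p}\int|D(\eta(k-u)_+)|^p\,d\mu\le C\int_{\{u<k\}}|D\eta|^p\,d\mu+C\kappa .
\end{equation}
Let $m_j$ be the measure of $(\frac32+2^{-j-1})B\cap\{u<(1+2^{-j})t/2\}$. By \eqref{eq:level} and the Sobolev
inequality there is $\chi>1$ such that
\[
 m_{j+1}\le C^{j+1}(m_j+\kappa)^\chi .
\]
By \eqref{eq:start} we can fix $t$ so small that the recursion $m_{j+1}\le C^{j+1}(2m_j)^\chi$ would force
$m_j\to0$. Then either $m_j\le\kappa$ for some $j$, or $m_j\to0$. In both cases
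$\mu(\frac32B\cap\{u<t/2\})\le\kappa$.

Finally, let $\eta$ be a cutoff function between $B$ and $\frac32B$. Then $\eta(1-2u/t)_+$ is a test function for
$\capp(F\cap B,\Om)$, and by \eqref{eq:level} its energy is at most $C\kappa$.
\end{proof}

\begin{thm}\label{thm:thin}
Let $\Om$ be as in Theorem~\ref{thm:main} and let $E\subset\Om$ be relatively closed. For $\omega$-almost every
$\xi\in\bd$, the set $E$ is minimally $p$-thin at $\xi$ if and only if
\[
 S(\xi):=\sum_{B\in\W:\ \xi\in B^*}\frac{\capp(E\cap B,\Om)}{\capp(B,\Om)}<\infty .
\]
\end{thm}

Note that the capacity densities appear to the first power for every $p$, and not to the power $1/(p-1)$ as in
the Wiener criterion for regular points.

\begin{proof}
\emph{Necessity.} Let $F=E\cap\overline B(z,s)$, where $z$ belongs to a countable dense subset of $\bd$ and $s$ is
rational. For rational $\tau>0$ let $A$ be the set of those $\xi\in\bd\cap B(z,s)$ at which $\limsup g_F/g>\tau$.
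Every point at which $E$ is minimally $p$-thin lies in one of these countably many sets $A$. The sets $T_B$ have
bounded overlap, so \eqref{eq:shadow} and Lemma~\ref{lemma:lower} give
\[
 \sum_{B:\ B^*\cap A\ne\emptyset}\omega(B^*)\,\frac{\capp(F\cap B,\Om)}{\capp(B,\Om)}\le C\nu_F(F)<\infty .
\]
For $\xi\in A$, all but finitely many of the balls with $\xi\in B^*$ satisfy $E\cap B=F\cap B$. Hence $S<\infty$
almost everywhere on $A$.

\emph{Sufficiency.} Fix $k$ and let $A_0=\{S\le k\}$. By Lebesgue's density theorem and Egorov's theorem, $A_0$ is,
up to a null set, a countable union of compact sets $A$ with the property that
\[
 \omega(A_0\cap B(\xi,\rho))\ge c\,\omega(B(\xi,\rho))\qquad\text{for all }\xi\in A\text{ and }\rho<\rho(A).
\]
Fix such a set $A$. Let $\W_A$ consist of the balls $B\in\W$ with $\dom(x_B)<\rho(A)$ and
$\dist(x_B,A)<5\dom(x_B)$. For these, $B^*\supset\bd\cap B(\xi,\dom(x_B))$ for some $\xi\in A$, and so
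$\omega(B^*)\le C\omega(B^*\cap A_0)$. By \eqref{eq:shadow},
\begin{equation}\label{eq:sum}
 \sum_{B\in\W_A}g(x_B)^{p-1}\capp(E\cap B,\Om)\le C\int_{A_0}S\,d\omega<\infty .
\end{equation}

We have no control of $E$ outside the cones over $A$, so there we remove everything. For small $r$ put
\[
 G_r=\{x\in\Om:4\dom(x)\le\dist(x,A)\le r\},\qquad F_r=G_r\cup\{x\in E:\dist(x,A)\le r\},
\]
and write $\nu_r=\nu_{F_r}$. This measure is carried by $F_r\cup\bd$. We claim that
\begin{equation}\label{eq:absorbed}
 \nu_r(F_r)\to0\quad\text{as }r\to0 .
\end{equation}
The set $F_r\setminus G_r$ lies in $E$ and is covered by balls of $\W_A$ with radius at most $r$. By
Lemma~\ref{lemma:upper} its measure is bounded by $C$ times a tail of the series \eqref{eq:sum}. Each $x\in G_r$
lies in the ball $B(z,\dist(z,A)/2)$, where $z\in\bd$ is nearest to $x$. These balls are contained in
$\{0<\dist(\cdot,A)\le2r\}$. By the $5r$-covering theorem, Lemma~\ref{lemma:upper} and the doubling of $\omega$,
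\[
 \nu_r(G_r)\le C\omega(\{0<\dist(\cdot,A)\le2r\})\to0 .
\]
This proves \eqref{eq:absorbed}.

By \eqref{eq:mass} and the minimality of $g$, the total mass of $\nu_r$ is at least $\omega(\bd)$. By
Lemma~\ref{lemma:measures}, $\nu_r\le\omega$ on $\bd$. Hence $\omega-\nu_r$ is a positive measure on $\bd$ of mass
at most $\nu_r(F_r)$. Let $Z_r$ be the Borel set of boundary points at which $g_{F_r}/g\to0$. For each $\eps>0$ we
have $g_{F_r}\le\eps g$ in a neighborhood of $Z_r$, so Lemma~\ref{lemma:measures} gives
$\nu_r(Z_r)\le\eps^{p-1}\omega(Z_r)$. Therefore $\nu_r(Z_r)=0$, and
\[
 \omega(Z_r)\le\nu_r(F_r)\to0 .
\]
If $\xi\in A$, then $E\cap\overline B(\xi,r)\subset F_r$. Consequently the points of $A$ at which $E$ is not
minimally $p$-thin belong to every $Z_r$, and so they form a null set.
\end{proof}

\section{Failure of H\"older continuity}\label{sect:ex}

For $p=2$ quotients converge at a power rate. We conclude by showing that for $p>2$ no such rate can be added to
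Theorem~\ref{thm:main} under our assumptions, even at $\omega$-almost every point.

\begin{proposition}
Let $p>2$. There are an Ahlfors $1$-regular space $X$ and a domain $\Om$ satisfying our assumptions, with
$\bd=\{\xi\}$, and positive $p$-harmonic functions $u,v$ near $\xi$ which vanish at $\xi$, such that for all small $r$
\[
 \osc_{\Om\cap B(\xi,r)}\frac uv\ge c\Big(\log\frac1r\Big)^{-1/(p-2)}.
\]
\end{proposition}

\begin{proof}
Take two copies $I^\pm$ of $[0,1]$ and the ray $(-\infty,0]$, and identify their points $0$ to a point $\xi$.
For each $j\ge0$ join the points $2^{-j}$ of $I^+$ and $I^-$ by a rung of length $2^{-j}$. Let $X$ be this graph
with the length metric and the length measure, and let $D$ be differentiation along edges. The space is geodesic
and $1$-regular, and hence supports a $(1,1)$-Poincar\'e inequality. The complement $\Om$ of the ray is a uniform
domain, and the ray is uniformly $p$-fat.

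Let $v$ be the coordinate on $I^\pm$, extended as a constant along each rung. Let $u$ be $p$-harmonic in
$\{0<v<1\}$, with the value $0$ at $\xi$ and the values $2$ and $1$ at the upper ends of $I^+$ and $I^-$. The
function $v$ is also $p$-harmonic there, so $v\le u\le2v$. Let $a_j^\pm$ be the value of $u/v$ at
$2^{-j}\in I^\pm$, and put $\delta_j=a_j^+-a_j^-$. Placing the larger value on $I^+$ at each height does not
increase the energy, so $\delta_j\ge0$ by uniqueness. A porous subset of $\{\xi\}$ is empty, so by
Theorem~\ref{thm:main} the sequences $a_j^\pm$ have a common limit $\ell>0$.

The function $u$ is affine on edges. Its slope is $s_j^\pm=2a_j^\pm-a_{j+1}^\pm$ on
$[2^{-j-1},2^{-j}]\subset I^\pm$, and $\delta_j$ on the $j$th rung. Put $b_j=\A(s_j^+)-\A(s_j^-)$. The balance of
fluxes at the ends of the $j$th rung gives
\[
 b_{j-1}-b_j=2\delta_j^{\,p-1},\qquad j\ge1 .
\]
Since $s_j^\pm\to\ell$, the sequence $b_j$ decreases to zero, and $b_j\approx s_j^+-s_j^-=2\delta_j-\delta_{j+1}$
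for large $j$. Moreover
\[
 \delta_j=\sum_{i\ge j}2^{j-i-1}(s_i^+-s_i^-),
\]
so that $\delta_j\approx b_j$ for large $j$. If $b_j=0$ for some $j$, then $\delta_j=0$, and backward induction gives
$\delta_0=0$, which is false. Thus $b_j>0$ and $b_{j-1}-b_j\le Cb_j^{p-1}$. It follows that
$b_j^{2-p}-b_{j-1}^{2-p}\le C$, and hence $\delta_j\approx b_j\ge cj^{-1/(p-2)}$.
\end{proof}

\end{document}
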